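\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\qbar}{{\overline{\Q}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[QM-abelian surfaces through their Riemann forms]
{The endomorphism fields of QM-abelian surfaces\\ through their Riemann forms}
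\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dieulefait and Rotger on the
field of definition of the endomorphisms of a polarized abelian surface
with quaternionic multiplication. An observation on products of
alternating $4\times 4$ matrices replaces the ideal theory and the local
theory of quaternion orders. The theorem, originally stated for
hereditary orders, is thereby obtained for all orders.
\end{abstract}

\maketitle

\section{Quaternionic multiplication and its field of definition}

Let $K\subset\qbar\subset\C$ be a number field and let $B$ be an
indefinite quaternion algebra over $\Q$, possibly $\M_2(\Q)$. We write
$x\mapsto\bar x$ for its standard involution, $\tr$ and $\nr$ for the
reduced trace and norm, and $B_0$ for the space of pure quaternions,
those of trace zero. For four elements of $B$ we put
$$
\disc(\beta_1,\dots,\beta_4)=|\det(\tr(\beta_r\bar\beta_s))|^{1/2}.
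$$
On a $\Z$-basis of an order $\cO\subset B$ this is a positive integer
$D$, the discriminant of $\cO$. The order is hereditary when $D$ is
square-free.

Throughout, $A/K$ is an abelian surface with {\em quaternionic
multiplication} by $\cO$, meaning that $\End_{\qbar}(A)=\cO$. As $\cO$
is finitely generated, the kernel of the action of $\Gal(\qbar/K)$ on it
cuts out a finite Galois extension $L/K$, the smallest over which every
endomorphism is defined. The group $G=\Gal(L/K)$ acts faithfully on $B$,
and $\End^0_K(A):=\End_K(A)\otimes\Q$ is the fixed algebra $B^G$.

The main theorem of Dieulefait and Rotger \cite[Theorem 3.4]{DiRo} lists
the possibilities for $G$ and $B^G$, when $\cO$ is hereditary, in terms
of $D$ and the degree $\delta$ of a Galois-invariant polarization. Our
purpose is to prove it by linear algebra and with no hypothesis on
$\cO$. The full statement is Theorem \ref{main} below. For Jacobians it
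takes the following form, where $C_n$ is cyclic of order $n$, $D_n$ is
dihedral of order $2n$, and $\Q(\sqrt m)$ stands for $\Q[T]/(T^2-m)$, so
that it is $\Q\times\Q$ when $m$ is a square.

\begin{theorem}\label{jac}
Suppose that $A$ is the Jacobian of a curve of genus $2$ over $K$, and
that $L\neq K$. Then one of the following holds.
\begin{enumerate}
\item $G\simeq C_2$, and $\End^0_K(A)$ is $\Q(\sqrt{-D})$, or is
$\Q(\sqrt m)$ for some positive $m\mid D$ with
$B\simeq(\frac{-D,m}{\Q})$.
\item $G\simeq D_2$ and $\End^0_K(A)=\Q$.
\item $D$ is a square, and either $G\simeq C_4$ and
$\End^0_K(A)\simeq\Q(\sqrt{-1})$, or $G\simeq D_4$ and $\End^0_K(A)=\Q$.
\item $3D$ is a square, and either $G\simeq C_3,C_6$ and
$\End^0_K(A)\simeq\Q(\sqrt{-3})$, or $G\simeq D_3,D_6$ and
$\End^0_K(A)=\Q$.
\end{enumerate}
The group $G$ is cyclic unless $B\simeq(\frac{-D,m}{\Q})$ for some
$m\mid D$. If $A$ is absolutely simple and $\cO$ is hereditary, only
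{\rm(1)} and {\rm(2)} are possible.
\end{theorem}

The proof in \cite{DiRo} has three ingredients. The first is the
classification by Chinburg and Friedman \cite{ChFr} of the finite
subgroups of $B^*/\Q^*$, combined with the local normalizers of $\cO$.
The second is Rotger's description \cite{Ro} of the N\'eron--Severi
group, with its degree form and ample cone, in terms of the codifferent
of $\cO$. This rests on Shimura's uniformization and on Eichler's theorem
that the one-sided ideals of $\cO$ are principal, and it is the reason
for the hereditary hypothesis. The third is a reciprocity law comparing
the Galois actions on line bundles and on endomorphisms. We use none of
the three. Apart from the basic algebra of quaternions and the
Skolem--Noether theorem, we need only two general properties of
polarizations, stated as (P1) and (P2) below.

Part of the theorem is soft. It is well known that $G$, being a finite
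subgroup of $\mathrm{PGL}_2(\R)$, is cyclic or dihedral. Also, a
polarization singles out a Galois-stable imaginary quadratic field
$F\subset B$; this field appears in \cite{DiRo} and is a main tool of
Laga, Schembri, Shnidman and Voight \cite{LSSV}, who deal mostly with
maximal orders. The difficulty lies in the integral statement that $F$ is
generated by an element $\mu\in\cO$ with $\mu^2=-D\delta$. We obtain
$\mu$ by a formula. Let $X_1,X_2,X_3$ be a basis of the N\'eron--Severi
group, written as alternating matrices, such that the polarization is
$kX_1$, and let $X^*$ be the Pfaffian adjugate of $X$. Then
$$
1,\qquad a=X_1^*X_2,\qquad b=X_1^*X_3,\qquad c=X_2^*X_3
$$
is a $\Z$-basis of $\cO$, and $\mu=k(ab-ba)$.

The closest precedent for this step is the work of Runge \cite{Ru}, who
showed for principal polarizations that $\cO$ has a basis $1,a,b,ab$ with
$a,b$ fixed by the Rosati involution. The binary quadratic form attached
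to such a pair is studied further in \cite{LiYa} and \cite{GuYa}. Two
classical ideas also lie behind our basis: the adjugate gives the spin
representation of the Pfaffian quadratic form, and quaternion orders are
even Clifford algebras of ternary forms \cite[Chapter 22]{Vo}. No result
from these sources is assumed.

Section 2 describes $G$ in terms of $F$. Section 3 constructs $\mu$ and
completes the proofs. Section 4, which is not needed for them, shows that
case (4) of Theorem \ref{jac} occurs for a hereditary order. This case is
allowed by \cite[Theorem 3.4]{DiRo} but is missing from the list for split
Jacobians in \cite[Theorem 1.3, II]{DiRo}.

\section{The action of $\Gal(\qbar/K)$ and the Rosati involution}

From now on $\cL_0$ is a polarization of $A_{\qbar}$ whose class in the
N\'eron--Severi group is fixed by $\Gal(\qbar/K)$. As in \cite{DiRo}, its
degree is $\delta=\frac12(\cL_0\cdot\cL_0)$. The associated isogeny
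$\lambda:A\to A^\vee$ is defined over $K$ and has degree $\delta^2$. We
recall the following from \cite[\S\S20--21]{Mu} and
\cite[\S\S1.2, 3.6, 5.1]{BiLa}.

\begin{itemize}
\item[(P1)] The Rosati involution $x^\dagger=\lambda^{-1}x^\vee\lambda$
is an anti-automorphism of $B$. It commutes with $G$, and
$\tr(xx^\dagger)>0$ for $x\neq0$.
\item[(P2)] A basis of $H_1(A(\C),\Z)$ gives an embedding
$B\subset\M_4(\Q)$ with $\cO=B\cap\M_4(\Z)$. The Riemann form of $\cL_0$
is an alternating matrix $E\in\M_4(\Z)$ of Pfaffian $\pm\delta$, and
$x^\dagger=E^{-1}x^{\mathsf T}E$.
\end{itemize}
Put $B^\pm=\{x\in B:x^\dagger=\pm x\}$.

\begin{lemma}\label{rosati}
The space $B^+$ has dimension $3$, and $B^-$ is spanned by a pure
quaternion whose square is negative.
\end{lemma}

\begin{proof}
The involution fixes $\Q$ and preserves the trace, so
$B_0=(B_0\cap B^+)\oplus B^-$. Since $B$ is indefinite, the quadratic form
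$x\mapsto x^2=-\nr(x)$ on $B_0$ has signature $(2,1)$. By (P1) it is
positive definite on the first summand and negative definite on the
second. Their dimensions are therefore $2$ and $1$.
\end{proof}

Thus $F=\Q\oplus B^-$ is an imaginary quadratic field, stable under $G$.
Let $H$ be the subgroup of $G$ acting trivially on $F$. Its index is at
most $2$.

\begin{proposition}\label{group}
Let $n=|H|$.
\begin{enumerate}
\item $H$ is isomorphic to a group of roots of unity in $F$. If $n>1$,
then $B^H=F$.
\item Every $\tau\in G\smallsetminus H$ is conjugation by some $j\in\cO$
which anticommutes with $B^-$ and whose square is a positive divisor $m$
of $D$.
\item If $G\neq H$, then $G\simeq D_n$, where $D_1=C_2$. In this case
$B^G\simeq\Q(\sqrt m)$ for $n=1$, and $B^G=\Q$ for $n>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Skolem--Noether, each $\tau\in G$ acts as $x^\tau=\gamma^{-1}x\gamma$
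with $\gamma\in B^*$ unique up to $\Q^*$.

(1) The field $F$ is its own centralizer. Hence $\gamma\in F^*$ for
$\tau\in H$, and $\tau\mapsto\gamma/\bar\gamma$ embeds the finite group
$H$ in $F^*$. If $\tau\neq1$, then $\gamma$ generates $F$, so $\tau$ fixes
exactly $F$.

(2) Let $j$ be a rational multiple of $\gamma$ which is a primitive
vector of the lattice $\cO$, and let $i$ span $B^-$. Then $ji=-ij$, so $j$
is conjugate to $-j$ and is pure. Hence $m=j^2$ is a non-zero integer. It
is positive because $B=(\frac{i^2,m}{\Q})$ is indefinite and $i^2<0$.

For $x\in\cO$ we have $\tr(jx)=jx-\bar xj$. Multiplying on the left by
$j^{-1}=j/m$ gives
$$
\tr(j^{-1}x)\,j=x-\bar x^{\tau}\in\cO .
$$
As $j$ is primitive, $\tr(j^{-1}x)\in\Z$. So, for a basis $(\beta_r)$ of
$\cO$, the matrix $(\tr(j^{-1}\beta_r\bar\beta_s))$ is integral. Left
multiplication by $j$ on $B$ has determinant $\nr(j)^2=m^2$, so this matrix
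has determinant $\pm D^2/m^2$. Therefore $m\mid D$.

(3) The group $H$ is cyclic by (1), and all elements outside it have order
$2$ by (2). Hence $G\simeq D_n$. If $n=1$, then $B^G$ is the centralizer
$\Q+\Q j$ of $j$. If $n>1$, then $B^G=F^G=\Q$.
\end{proof}

\section{The N\'eron--Severi group and the endomorphism ring}

Let $W\simeq\Z^6$ be the group of alternating matrices in $\M_4(\Z)$. The
Pfaffian and the adjugate of $X=(x_{rs})\in W$ are
$\Pf(X)=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}$ and
$$
X^*=\begin{pmatrix}
0&-x_{34}&x_{24}&-x_{23}\\
x_{34}&0&-x_{14}&x_{13}\\
-x_{24}&x_{14}&0&-x_{12}\\
x_{23}&-x_{13}&x_{12}&0
\end{pmatrix}.
$$
The map $X\mapsto X^*$ is a linear bijection of $W$. Identifying scalars
with scalar matrices, we have
\begin{equation}\label{pf}
X^*X=XX^*=\Pf(X),\qquad X^*Y+Y^*X\in\Z\qquad(X,Y\in W).
\end{equation}
The first relation is a direct multiplication, and the second follows on
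applying it to $X+Y$. Let $P\subset\M_4(\Z)$ be the group of matrices of
even trace.

\begin{lemma}\label{basis}
If $X_1,\dots,X_6$ is a basis of $W$, then $1$ and the fifteen products
$X_r^*X_s$, $r<s$, form a basis of $P$.
\end{lemma}

\begin{proof}
For $X,Y\in W$ the matrix $XY$ has trace $-2\sum_{r<s}x_{rs}y_{rs}$, so our
sixteen matrices lie in $P$. As $P$ has rank $16$, it is enough to show
that they generate it. By \eqref{pf} their $\Z$-span contains every $X^*Y$,
hence every $XY$, with $X,Y\in W$. Let $e_{rs}$ be the matrix units and
$w_{rs}=e_{rs}-e_{sr}$. For distinct $r,s,u$,
$$
w_{rs}w_{su}=e_{ru},\qquad w_{rs}w_{sr}=e_{rr}+e_{ss},
$$
and these matrices generate $P$.
\end{proof}

The next formula is classical (cf.\ \cite[\S15.4]{Vo}).

\begin{lemma}\label{comm}
For $a,b\in B$ we have $\disc(1,a,b,ab)=|\nr(ab-ba)|$.
\end{lemma}

\begin{proof}
Adding scalars to $a$ and $b$ changes neither side, so we may take them
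pure. Then $\nu=ab-ba=ab-\overline{ab}$ is twice the pure part of $ab$, and
$\nr(\nu)=4\nr(a)\nr(b)-\tr(ab)^2$. Moreover $\nu$ is orthogonal to $1,a,b$
for the form $\tr(x\bar y)$. The Gram determinant of $1,a,b,ab$ equals that
of $1,a,b,\nu/2$, which is
\[
2\cdot\bigl(4\nr(a)\nr(b)-\tr(ab)^2\bigr)\cdot\tfrac12\nr(\nu)=\nr(\nu)^2.
\qedhere
\]
\end{proof}

\begin{proposition}\label{mu}
There is an element $\mu\in\cO\cap B^-$ with $\mu^2=-D\delta$.
\end{proposition}

\begin{proof}
Order the basis in (P2) so that $\Pf(E)=\delta$. A four-dimensional
representation of $B\otimes\R\simeq\M_2(\R)$ is twice the standard one, so
the matrix trace on $B$ is $2\tr$. Hence $\cO=B\cap P$.

For $x\in B^+$ we have $(Ex)^{\mathsf T}=-x^{\mathsf T}E=-Ex$. By Lemma
\ref{rosati}, $S=W\cap EB^+$ is thus a direct summand of $W$ of rank $3$,
and it contains $E$. (It is the N\'eron--Severi group of $A_{\qbar}$, though
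we do not need this.) Choose a basis $X_1,\dots,X_6$ of $W$ such that
$X_1,X_2,X_3$ is a basis of $S$ and $E=kX_1$ with $k\in\Z$. Put
$$
d=\Pf(X_1)=\delta/k^2,\qquad a=X_1^*X_2,\qquad b=X_1^*X_3,\qquad
c=X_2^*X_3 .
$$
Since $X_1^*$ is a rational multiple of $E^{-1}$, both $a$ and $b$ lie in
$B^+$. By \eqref{pf}, $X_2^*X_1=t-a$ for an integer $t$, and
\begin{equation}\label{abc}
tb-ab=X_2^*X_1X_1^*X_3=dc .
\end{equation}
In particular $c\in B$. By Lemma \ref{basis} the four elements $1,a,b,c$ of
$B$ are part of a basis of $P$. They therefore form a basis of
$B\cap P=\cO$.

Now \eqref{abc} gives $\disc(1,a,b,ab)=Dd$, so $\nu=ab-ba$ has
$|\nr(\nu)|=Dd$ by Lemma \ref{comm}. As $a,b\in B^+$, we have $\nu\in B^-$,
and Lemma \ref{rosati} yields $\nu^2=-Dd$. Take $\mu=k\nu$.
\end{proof}

The main theorem is phrased with Rotger's notion of twist
\cite[Definition 3.3]{DiRo}.

\begin{definition}
A {\em twist of degree $\delta$ and norm $m$} on $\cO$, where $m\mid D$, is
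a pair $i,j\in\cO$ with $i^2=-D\delta$, $j^2=m$ and $ij=-ji$. Its existence
implies $B\simeq(\frac{-D\delta,m}{\Q})$ and $m>0$. The set of norms of the
twists of degree $\delta$ is denoted by $\cN_\delta$.
\end{definition}

\begin{theorem}\label{main}
Let $A$ be an abelian surface over a number field $K$ such that
$\End_{\qbar}(A)$ is an order $\cO$ of discriminant $D$ in an indefinite
quaternion algebra over $\Q$. Let $L/K$ be the minimal field of definition
of its endomorphisms, let $G=\Gal(L/K)$, and let $\delta$ be the degree of
any polarization whose class is fixed by $\Gal(\qbar/K)$.

{\bfseries A.}
\begin{enumerate}
\item If $\delta\notin D\Q^{*2}\cup3D\Q^{*2}$, then $G\simeq\{1\}$, $C_2$
or $D_2$.
\item If $\delta\in D\Q^{*2}$, then $G\simeq C_n$ or $D_n$ with
$n\in\{1,2,4\}$.
\item If $\delta\in3D\Q^{*2}$, then $G\simeq C_n$ or $D_n$ with
$n\in\{1,2,3,6\}$.
\end{enumerate}

{\bfseries B.} If $\cO$ has no twist of degree $\delta$, then $G$ is cyclic.

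{\bfseries C.}
\begin{enumerate}
\item If $G\simeq C_2$, then $\End^0_K(A)\simeq\Q(\sqrt{-D\delta})$ or
$\Q(\sqrt m)$ with $m\in\cN_\delta$.
\item If $G\simeq C_3$ or $C_6$, then $\End^0_K(A)\simeq\Q(\sqrt{-3})$.
\item If $G\simeq C_4$, then $\End^0_K(A)\simeq\Q(\sqrt{-1})$.
\item If $G\simeq D_n$ with $n\geq2$, then $\End^0_K(A)=\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{mu}, $F=\Q(\mu)\simeq\Q(\sqrt{-D\delta})$. In the three
cases of {\bfseries A} this field has $2$, $4$ and $6$ roots of unity
respectively. By Proposition \ref{group}, $n=|H|$ divides that number and
$G\simeq C_n$ or $D_n$. This is {\bfseries A}.

If $G\neq H$, then $\mu$ and the element $j$ of Proposition
\ref{group}\,(2) form a twist of degree $\delta$ and norm $m$. Since $H$ is
cyclic, {\bfseries B} follows.

For {\bfseries C}, let $G\neq\{1\}$. Proposition \ref{group} leaves three
possibilities. If $G=H$, then $G\simeq C_n$ and $B^G=F$ contains a primitive
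$n$-th root of unity. If $H=\{1\}$, then $G\simeq C_2$ and
$B^G\simeq\Q(\sqrt m)$ with $m\in\cN_\delta$. Otherwise $G\simeq D_n$ with
$n\geq2$, which is not cyclic, and $B^G=\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jac}]
Apply Theorem \ref{main} to the canonical polarization, which is
Galois-invariant and has $\delta=1$. For the last assertion, if $A$ is
absolutely simple then $B$ is an indefinite division algebra. It ramifies at
two or more primes, all of which divide $D$. If $D$ is also square-free,
neither $D$ nor $3D$ is a square.
\end{proof}

{\em Remark.} For absolutely simple Jacobians and hereditary orders this is
\cite[Theorem 1.3, I]{DiRo}. The field $\Q(\sqrt{D/m})$ listed there is
covered because $(\frac{-D,m}{\Q})\simeq(\frac{-D,D/m}{\Q})$. We read the
divisor $m$ in that statement as depending on the curve, since $B$ and $D$
need not determine the pair $\{m,D/m\}$. For instance
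$(\frac{-66,2}{\Q})\simeq(\frac{-66,6}{\Q})$, as $3\cdot5^2=3^2+66$.

{\em Remark.} Suppose that the Jacobian is isomorphic over $\qbar$ to a
product $\cE_1\times\cE_2$ of isogenous elliptic curves without CM, and let
$N$ be the least degree of an isogeny between them. Then $\cO$ is the order
$\M_0(N)\subset\M_2(\Z)$ of matrices that are upper triangular modulo $N$,
and $D=N$. For square-free $N\neq3$, Theorem \ref{jac} gives the list of
\cite[Theorem 1.3, II]{DiRo}. For $N=3$ case (4) has to be added, as we now
show.

\section{An example of discriminant $3$}

The curve below belongs to the classical family $y^2=x^6+x^3+t$. Jacobians
with $B=\M_2(\Q)$ and $G\simeq D_6$ are already known from \cite{FKRS}; we
include a verification in order to identify $\cO$.

\begin{proposition}
Let $A/\Q$ be the Jacobian of the curve $C:y^2=x^6+x^3+2$. Then
$\End_{\qbar}(A)\simeq\M_0(3)$ and $G\simeq D_6$. Over $\qbar$, the surface
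$A$ is the product of two $3$-isogenous elliptic curves without CM.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive cube root of unity and $\theta=2^{1/6}$. The
automorphisms
$$
\omega(x,y)=(\zeta x,y),\qquad\sigma(x,y)=(\theta^2/x,\ \theta^3y/x^3)
$$
of $C$ satisfy $\sigma^2=1$ and $\sigma\omega=\omega^{-1}\sigma$. On $dx/y$
and $x\,dx/y$ the eigenvalues of $\omega$ are $\zeta$ and $\zeta^2$, so
$\omega^2+\omega+1=0$ on $A$. Hence $\omega$ and $\sigma$ generate an algebra
$(\frac{-3,1}{\Q})\simeq\M_2(\Q)$, and $A_{\qbar}$ is isogenous to the square
of an elliptic curve.

The functions $u=x/\theta+\theta/x$ and $v=y(x+\theta)/(\theta x)^2$ map $C$
onto the curve $v^2=(u+2)(u^3-3u+1/\sqrt2)$ of genus one, whose $j$-invariant
is
$$
\frac{2^8\,3^3\,\sqrt2\,(5\sqrt2+2)^3}{(2\sqrt2-1)^3\,(2\sqrt2+1)} .
$$
The norm of this number has $7^4$ in its denominator, so the curve has no CM.
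Thus $\omega$ and $\sigma$ generate all of $\End_{\qbar}(A)\otimes\Q$. As the
automorphisms of $C$ act faithfully on $A$, we get $L=\Q(\zeta,\theta)$ and
$G\simeq D_6$.

By Lemma \ref{comm},
$\disc(1,\omega,\sigma,\omega\sigma)=|\nr((\omega-\omega^{-1})\sigma)|=3$.
So $D\mid3$, and Theorem \ref{jac} forces $D=3$ and
$\cO=\Z[\omega]+\Z[\omega]\sigma$. This ring acts on $\Z[\zeta]$, with
$\omega$ as multiplication by $\zeta$ and $\sigma$ as complex conjugation, and
it preserves the ideal $(1-\zeta)$ of index $3$. Comparing discriminants gives
$\cO\simeq\M_0(3)$. The diagonal idempotents of $\M_0(3)$ split $A_{\qbar}$ as
a product of elliptic curves, for which $N=D=3$.
\end{proof}

\end{document}
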